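\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{univ}{Universality of Geometric Gibbs States}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PC}{PC}

\begin{document}

\title[Universality of geometric Gibbs states]{Universality of low-temperature geometric Gibbs states in families of quadratic-like maps}
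\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near every bifurcation parameter of every analytic family of real or complex quadratic-like maps, we find maps whose geometric Gibbs states follow a prescribed path of invariant measures of a hyperbolic set, with a prescribed accuracy.
The path can start at any inverse temperature larger than the dimension of the phase space.
In particular, every continuum of such measures is a set of ground states.
We also find maps whose ground states are all the invariant measures with Lyapunov exponent at least twice the infimum, and we show that for complex quadratic polynomials the factor~$2$ is optimal.
The main tool is a perturbation that halves the exponent attached to a chosen measure.
\end{abstract}

\maketitle

\section{Introduction}

As the temperature drops to zero, the Gibbs states of an interaction may converge, as they do for a locally constant potential on a shift space~\cite{Bre03}, or they may oscillate forever~\cite{vER07,CH10}.
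The classical examples of oscillation are obtained by designing the interaction.
For a smooth map and its geometric potential this freedom is not available: the map determines the potential, and an analytic family offers only finitely many parameters.

Coronel and Rivera-Letelier showed that oscillation occurs nevertheless~\cite{CR17}.
Their Main Theorem concerns families of quadratic-like maps that are quasi-conformally close to the quadratic family near $z^2-2$, and along which two specific periodic orbits have the same Lyapunov exponent.
In such a family they find a Cantor set of maps whose Gibbs states alternate between these two orbits according to a prescribed sequence of signs.
The equality of exponents uses up one parameter, so they obtain the phenomenon in an open set of $2$-parameter families.
The accumulation measures lie on the segment joining the two periodic measures.

We show that for an analytic family none of these hypotheses is needed, and that the oscillation itself can be prescribed.
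It is enough that the family bifurcates.

To state our results, recall that a \emph{quadratic-like map} is a proper holomorphic map $f\colon U\to V$ of degree~$2$ between topological disks, with $U$ relatively compact in~$V$.
We place its critical point at~$0$, and write $K(f)$ and $J(f)$ for its filled Julia set and its Julia set.
A real quadratic-like map is \emph{essentially topologically exact} if the interval $I(f)$ bounded by $f(0)$ and $f^2(0)$ is nondegenerate and invariant, and $f$ is topologically exact on it.
Let $(f_\lambda)_{\lambda\in\Lambda}$ be an analytic family of quadratic-like maps in the sense of~\cite{DH85}, where $\Lambda$ is a connected open subset of~$\C$, or of a complex affine space of higher dimension.
We work in either of the following settings.
\begin{description}
\item[Complex setting]
The phase space is $\Omega_\lambda\coloneqq J(f_\lambda)$, and $d\coloneqq2$.
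A \emph{bifurcation parameter} is a boundary point in~$\Lambda$ of the set of parameters with connected Julia set.
\item[Real setting]
The map $f_\lambda$ is real for real~$\lambda$, and only real parameters are considered.
The phase space is $\Omega_\lambda\coloneqq I(f_\lambda)$, and $d\coloneqq1$.
A \emph{bifurcation parameter} is one at which the map is essentially topologically exact, and which is a limit of parameters with a periodic critical point.
\end{description}
For the family $z^2+c$, the bifurcation parameters in the complex setting form the boundary of the Mandelbrot set.

Let $\sM_\lambda$ be the space of $f_\lambda$-invariant probability measures on~$\Omega_\lambda$.
For $\mu$ in~$\sM_\lambda$, write $h(\mu)$ for its entropy and $\chi(\mu)\coloneqq\int\log|Df_\lambda|\dd\mu$ for its Lyapunov exponent, and put
\[
\chiinf(\lambda)\coloneqq\inf_{\mu\in\sM_\lambda}\chi(\mu),
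\qquad
P_\lambda(t)\coloneqq\sup_{\mu\in\sM_\lambda}\bigl(h(\mu)-t\chi(\mu)\bigr).
\]
A measure attaining the pressure $P_\lambda(t)$ is a \emph{geometric Gibbs state} at inverse temperature~$t$.
When there is exactly one, we denote it by~$\rho_t(\lambda)$.
A \emph{ground state} is a weak* accumulation point of $\rho_t(\lambda)$ as $t\to+\infty$.

A \emph{hyperbolic set} of $f_{\lambda_0}$ is a compact forward invariant subset~$H$ of~$\Omega_{\lambda_0}$ on which the map is uniformly expanding.
In the real setting we also require that it avoid the endpoints of~$\Omega_{\lambda_0}$.
Such a set persists under perturbation, so an invariant measure~$\nu$ on~$H$ has a \emph{continuation}~$\nu^\lambda$, invariant by~$f_\lambda$, for $\lambda$ near~$\lambda_0$.

The Main Theorem is stated in~\S\ref{s:main}.
Here is a consequence of it.

\begin{univ}
Let $\lambda_0$ be a bifurcation parameter of an analytic family of quadratic-like maps, in the real or the complex setting.
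Each of the following properties holds for some parameter~$\lambda$ arbitrarily close to~$\lambda_0$, for which $P_\lambda$ is real analytic on $(0,+\infty)$ and there is a unique geometric Gibbs state at every $t>0$.
\begin{enumerate}
\item[1.]
For a sequence $\beta_\ell\to+\infty$ given in advance, $(\rho_{\beta_\ell}(\lambda))_\ell$ does not converge.
\item[2.]
For a nonempty, compact, and connected set $\mathscr{C}$ of invariant probability measures on a hyperbolic set of~$f_{\lambda_0}$, given in advance, the set of ground states of~$f_\lambda$ is $\{\nu^\lambda\mid\nu\in\mathscr{C}\}$.
\end{enumerate}
\end{univ}

Item~1 says that the sensitive dependence of low-temperature geometric Gibbs states, as defined in~\cite{CR17}, holds at every bifurcation parameter.
The Main Theorem prescribes the whole path $t\mapsto\rho_t(\lambda)$, from any $t_0>d$ on, and the number~$d$ cannot be lowered.

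It is natural to ask whether \emph{all} the invariant measures of a map can be ground states.
For complex quadratic polynomials with $\chiinf>0$ there is an obstruction: an ergodic measure whose exponent lies strictly between $\chiinf$ and $2\chiinf$ is never a ground state (Proposition~\ref{p:obstruction}).
The Main Theorem reaches this limit.
It gives maps whose ground states are precisely the measures with $\chi(\mu)\ge2\chiinf$.

The mechanism is as follows.
Suppose the critical orbit lands on a periodic orbit~$q$.
An orbit that passes near~$0$ and then shadows~$q$ gains only the square root of the derivative along~$q$.
So there are periodic orbits distributed like~$q$ that have about half its exponent.
We perturb the map so that the critical orbit lands on one of them, and repeat.
This attaches an arbitrarily small exponent to a chosen measure, and lets us choose the temperature at which that measure takes over.

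\subsection{Notes and references}
The halving of the exponent along the critical orbit underlies the examples of Bruin and Keller~\cite{BK98}, Makarov and Smirnov~\cite{MS03}, and Coronel and Rivera-Letelier~\cite{CR13,CR17,CR18}.
The last of these treats oscillation at positive temperature, which the Main Theorem also covers.
What we add is the iteration of this effect, with control of all the invariant measures at each step.

Maximal oscillation was discovered by Hofbauer and Keller, for the empirical measures of quadratic maps~\cite{HK90,HK95}, and extended to rational maps by Talebi~\cite{Tal22}.
Moving the landing point of the critical orbit is a standard device in that subject, see also~\cite{DT23}.
The weight in Lemma~\ref{l:loss} is a variant of the orbifold metric, in the spirit of~\cite{MS03}.
The proof of Proposition~\ref{p:strict} follows the method of Inoquio-Renteria and Rivera-Letelier~\cite{IR12}; for complex polynomials the absence of phase transitions asserted there is in~\cite{MS96}.
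Appendix~\ref{s:obstruction} uses bound periods, as in~\cite{BC85,PRo98}.

Three features of~\cite{CR17} are not reproduced here.
There, one parameter serves for both settings at once, the critical point is non-recurrent, and the family need not be analytic.

\subsection{Organization}
Background is collected in~\S\ref{s:prelim}.
In~\S\ref{s:main} we state the Main Theorem and deduce the result above from it.
The perturbation is carried out in~\S\ref{s:lowering}, and it is iterated in~\S\ref{s:proof} to prove the Main Theorem.
Appendix~\ref{s:obstruction} contains the obstruction, and is independent of the rest.

\section{Preliminaries}
\label{s:prelim}

Fix the family, the setting, and a bifurcation parameter~$\lambda_0$.
The set $\{(\lambda,z)\mid z\in K(f_\lambda)\}$ projects properly to~$\Lambda$, and $f_\lambda(z)$ is holomorphic on a neighborhood of it~\cite{DH85}.
We work in a small ball around~$\lambda_0$, and fix a closed disk containing the corresponding filled Julia sets.
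Let $\sP$ be the space of probability measures on this disk, with the distance
\[
\dist(\mu,\mu')\coloneqq\sup\left\{\left|\int\varphi\dd\mu-\int\varphi\dd\mu'\right| \;\middle|\; \varphi\colon\C\to[0,1]\text{ is $1$-Lipschitz}\right\}.
\]
It is convex, bounded by~$1$, and induces the weak* topology.
A \emph{cycle} is a periodic orbit.
For a cycle~$q$, let $\delta_q$ be the invariant probability measure on it, and put $\chi(q)\coloneqq\chi(\delta_q)$.

\subsection{Entropy and exponents}
We use the following known facts.
\begin{enumerate}
\item[(E1)]
We have $h(\mu)\le\log2$, and Ruelle's inequality $h(\mu)\le d\max\{\chi(\mu),0\}$.
\item[(E2)]
Let $\lambda_n\to\lambda$, and let $\mu_n\in\sM_{\lambda_n}$ converge to~$\mu$.
Then $\mu$ is an $f_\lambda$-invariant measure on~$K(f_\lambda)$, and
\[
\limsup\chi(\mu_n)\le\chi(\mu),\qquad\limsup h(\mu_n)\le h(\mu).
\]
The first inequality holds because $\log|Df_\lambda(z)|$ is upper semicontinuous.
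The second is the upper semicontinuity of entropy for $C^\infty$ maps~\cite{New89,Buz97}, applied to a $C^\infty$ extension of $(\lambda,z)\mapsto(\lambda,f_\lambda(z))$ to a compact manifold.
\item[(E3)]
A hyperbolic set~$H$ of~$f_\lambda$ is conjugate to a uniformly expanding set of each nearby map~$f_{\lambda'}$, with uniform constants.
The conjugacy depends continuously on~$\lambda'$, is the identity at~$\lambda$, and is real in the real setting~\cite{dMvS93,Shi98}.
The continuation of a measure is its image by this conjugacy.
\item[(E4)]
Let $\mu\in\sM_\lambda$ be ergodic with $\chi(\mu)>0$.
Then there are $\mu_n\in\sM_\lambda$ with uniformly expanding supports, such that $\mu_n\to\mu$, $\chi(\mu_n)\to\chi(\mu)$, and $\liminf h(\mu_n)\ge h(\mu)$.
There are also cycles $q_n$ in~$\Omega_\lambda$ with $\delta_{q_n}\to\mu$ and $\chi(q_n)\to\chi(\mu)$.
This is Katok's theorem, see~\cite[\S11.6]{PU10} and~\cite{PR19}.
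\end{enumerate}

\subsection{Real maps}
By the straightening theorem~\cite{DH85}, a real quadratic-like map~$f$ with connected Julia set is conjugate to a real quadratic polynomial.
It is \emph{renormalizable of period} $m\ge2$ if there is a nondegenerate closed interval $T\ni0$ such that $f^m(T)\subset T$ and $T,\dots,f^{m-1}(T)$ have disjoint interiors.
The map~$f$ is essentially topologically exact if and only if all of its cycles are repelling and it is not renormalizable~\cite[Theorem~III.4.1]{dMvS93}.
We record three simple observations.
\begin{enumerate}
\item[(R1)]
If $f_\lambda$ is essentially topologically exact and $m$ is given, then no nearby map is renormalizable of period at most~$m$.
Indeed, a limit of the intervals~$T$ would either make $0$ periodic, or be a nondegenerate interval that contradicts exactness.
\item[(R2)]
If the orbit of~$0$ lands on a cycle of period~$\ell$, then every renormalization period is at most~$2\ell$.
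Indeed, each iterate of~$T$ meets the cycle, and a point lies in at most two of them.
\item[(R3)]
If $f$ is essentially topologically exact and $f^3(0)\ne f^2(0)$, then each backward orbit in~$I(f)$ of an endpoint passes through~$0$.
So an invariant measure on~$I(f)$ with uniformly expanding support is supported in the interior of~$I(f)$.
\end{enumerate}

\subsection{Tame and Misiurewicz parameters}
\label{ss:tame}

\begin{defi}
A parameter $\lambda$ is \emph{tame} if $K(f_\lambda)$ is connected, all the cycles of~$f_\lambda$ are repelling, and $\chiinf(\lambda)>0$.
It is \emph{Misiurewicz} if the orbit of~$0$ is finite and $f_\lambda^3(0)$ is not periodic.
In the real setting we require in both cases that $f_\lambda$ be essentially topologically exact and that $f_\lambda^3(0)\neq f_\lambda^2(0)$.
\end{defi}

For a tame parameter we have $K(f_\lambda)=J(f_\lambda)$, and $f_\lambda$ is topologically exact on~$\Omega_\lambda$.
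Its \emph{freezing point} is
\[
t_+(\lambda)\coloneqq\sup\{t>0\mid P_\lambda(t)>-t\chiinf(\lambda)\}.
\]
By the theorems of Przytycki and Rivera-Letelier, $P_\lambda$ is real analytic on $(0,t_+(\lambda))$, and for each~$t$ in this interval there is a unique geometric Gibbs state, which is ergodic.
In the real setting this is~\cite[Theorem~A]{PR19}.
In the complex setting it is~\cite[Main Theorem]{PR11}, which is stated for rational maps; we use it for quadratic-like maps as is done in~\cite[\S6.3.2]{CR17}.
These theorems serve only to give existence, uniqueness, and analyticity.
Our estimates hold for every Gibbs state and do not depend on them.

\begin{lemm}
\label{l:periodic exponents}
Suppose that $K(f_\lambda)$ is connected, that all cycles are repelling, and in the real setting that $f_\lambda$ is essentially topologically exact.
If every cycle in~$\Omega_\lambda$ has exponent at least $\kappa>0$, then $\chiinf(\lambda)\ge\kappa$.
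\end{lemm}

\begin{proof}
For interval maps this is part of~\cite[Main Theorem]{Riv20}, and for polynomials it is part of~\cite[Main Theorem]{PRS03}.
In the general complex case, conjugate $f_\lambda$ to a polynomial by straightening.
The conjugacy is bi-H\"older, so the exponents of the cycles of the polynomial are bounded away from zero, and hence so are those of its invariant measures.
By (E4), each of its ergodic measures is a limit of periodic measures.
The same is then true for~$f_\lambda$, and we conclude by~(E2).
\end{proof}

The straightening of a Misiurewicz map is subhyperbolic.
So Misiurewicz parameters are tame, and for such a map the diameters of the pull-backs of order~$n$ of a small disk centered in the Julia set tend to~$0$ uniformly as $n\to+\infty$.

\begin{lemm}
\label{l:density}
The parameter $\lambda_0$ is a limit of Misiurewicz parameters.
Moreover, no relation $f_\lambda^i(0)=f_\lambda^j(0)$ with $i<j$ holds on a nonempty open set of parameters.
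\end{lemm}

\begin{proof}
By properness and analytic continuation, such a relation would hold on all of~$\Lambda$.
Then every Julia set would be connected, and a periodic critical point would have period at most~$j$.
This is incompatible with the existence of~$\lambda_0$, in either setting.

In the complex setting, take a small ball around~$\lambda_0$ and a repelling cycle~$q(\lambda)$, defined on it, that avoids~$f_\lambda^3(0)$.
If the orbit of~$0$ never landed on~$q(\lambda)$, the iterated preimages of~$q(\lambda)$ would move holomorphically.
So would the Julia set~\cite{MSS83}, which is impossible since the ball contains both connected and disconnected Julia sets.
A parameter at which the orbit of~$0$ lands on~$q(\lambda)$ is Misiurewicz.

In the real setting, let $\alpha(\lambda)$ be the continuation of the orientation reversing fixed point of~$f_{\lambda_0}$.
By (R1) and (R2), if $\lambda$ is close to~$\lambda_0$ and the orbit of~$0$ lands on~$\alpha(\lambda)$, then $f_\lambda$ is not renormalizable.
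Such a parameter is Misiurewicz, because $f_\lambda^3(0)=\alpha(\lambda)$ would force a renormalization of period~$2$.
Take $\lambda'$ close to~$\lambda_0$ and $j\ge1$ with $f_{\lambda'}^j(0)=0$, and suppose that there is no such parameter on the segment $[\lambda_0,\lambda']$.
We may assume that the Julia sets are connected along the segment.
Otherwise, replace $\lambda_0$ by the last boundary point of the connectedness locus on the segment, where the map is conjugate to $z^2-2$.
By exactness, some iterated preimage of~$\alpha(\lambda_0)$ lies strictly between $0$ and $f_{\lambda_0}^j(0)$.
By our assumption it continues along the segment as a real iterated preimage of~$\alpha(\lambda)$, and it never meets $0$ or~$f_\lambda^j(0)$.
This is absurd, since these two points coincide at~$\lambda'$.
\end{proof}

\section{Main Theorem}
\label{s:main}

\subsection{Statement}

\begin{maintheo}
Let $\lambda_0$ be a bifurcation parameter of an analytic family of quadratic-like maps, in the real or the complex setting, and let $t_*$ be in $(d,+\infty]$.
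\begin{enumerate}
\item[1.]
Let $H$ be a hyperbolic set of~$f_{\lambda_0}$ and let $t_0$ be in $(d,t_*)$.
Let $(\nu_t)_{t\in[t_0,t_*)}$ be a continuous path of invariant probability measures on~$H$, and let $\varepsilon\colon[t_0,t_*)\to(0,+\infty)$ be continuous.
Then there is a tame parameter~$\lambda$ arbitrarily close to~$\lambda_0$ such that $t_+(\lambda)=t_*$ and
\[
\dist\bigl(\rho_t(\lambda),\nu_t^\lambda\bigr)<\varepsilon(t)\quad\text{for every $t$ in $[t_0,t_*)$.}
\]
\item[2.]
Let $\kappa>0$, and let $(\beta_\ell)$ be a sequence in $(0,t_*)$ converging to~$t_*$.
Then there is a tame parameter~$\lambda$ arbitrarily close to~$\lambda_0$ such that $t_+(\lambda)=t_*$ and $\chiinf(\lambda)<\kappa$, and such that the set of accumulation points of $(\rho_{\beta_\ell}(\lambda))_\ell$, and that of $\rho_t(\lambda)$ as $t\nearrow t_*$, are both equal to
\[
\{\mu\in\sM_\lambda\mid\chi(\mu)\ge2\chiinf(\lambda)\}.
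\]
\end{enumerate}
\end{maintheo}

\begin{rema}[Speed of concentration]
If $q$ is a cycle, $\epsilon\le1$, and $\dist(\rho,\delta_q)<\epsilon^2$, then $\rho(B(q,\epsilon))\ge1-\epsilon$.
So item~1 gives concentration near any chosen cycles at any rate, in place of the rate $\exp(-\upsilon_0t^2)$ of~\cite{CR17}.
See also Remark~\ref{r:cantor}.
\end{rema}

\begin{rema}[The range of temperatures]
Item~1 is false for $t_0<d$.
Let $\lambda_0$ be a Misiurewicz parameter with $P_{\lambda_0}(t_0)>0$.
By Lemma~\ref{l:lsc} below, $P_\lambda(t_0)$ is bounded away from zero for tame~$\lambda$ near~$\lambda_0$, and hence so is the entropy of~$\rho_{t_0}(\lambda)$.
By (E2), this measure cannot approach a periodic measure as $\lambda\to\lambda_0$.
In the real setting $P_{\lambda_0}(t_0)>0$ for every $t_0<1$, because there is an absolutely continuous invariant measure~\cite{Mis81}.
In the complex quadratic family, for each $t_0<2$ there are Misiurewicz parameters having a hyperbolic set of dimension larger than~$t_0$~\cite{Shi98}, and they satisfy $P_{\lambda_0}(t_0)>0$.
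We do not treat the endpoint $t_0=d$.
\end{rema}

\subsection{Proof of the Universality of Geometric Gibbs States assuming the Main Theorem}
Take $t_*=+\infty$.
Analyticity and uniqueness hold by~\S\ref{ss:tame}.

For item~1, fix two repelling cycles of~$f_{\lambda_0}$ that are hyperbolic sets.
Apply item~2 of the Main Theorem with $\kappa$ smaller than a third of each of their exponents.
The continuations of both periodic measures are then accumulation points of $(\rho_{\beta_\ell}(\lambda))_\ell$.

For item~2, since $\mathscr{C}$ is compact and connected, there is a sequence that is dense in~$\mathscr{C}$, accumulates at each of its points, and whose consecutive terms are at distances tending to~$0$.
Joining consecutive terms by segments, we obtain a path whose limit set is~$\mathscr{C}$.
Apply item~1 of the Main Theorem to this path, with $\varepsilon(t)=1/t$.
\qed

\section{Lowering Lyapunov exponents}
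\label{s:lowering}

In this section we prove the two properties of Misiurewicz parameters on which the construction rests.
They are stated in~\S\ref{ss:diagrams}, and proved in~\S\ref{ss:strict} and~\S\ref{ss:halving} after an estimate in~\S\ref{ss:loss}.

\subsection{Diagrams}
\label{ss:diagrams}
A \emph{diagram} is a nonempty compact convex subset of $\sP\times[0,+\infty)^2$.
We give the set of diagrams the Hausdorff distance.
For a diagram~$\cD$ and a point~$x$, let $\cD\vee x$ be the convex hull of $\cD\cup\{x\}$; it depends continuously on $(\cD,x)$.
For $t>0$ define the \emph{free energy}
\[
F_\cD(t)\coloneqq\min\{\chi-s/t\mid(\mu,s,\chi)\in\cD\},
\]
and let $E_\cD(t)$ be the set of first coordinates of the points where the minimum is attained.
The free energy is nondecreasing in~$t$ and continuous in $(\cD,t)$.
The relation $\mu\in E_\cD(t)$ is closed in $(\mu,\cD,t)$.

The diagram of a tame parameter~$\lambda$ is
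\[
\cD(\lambda)\coloneqq\overline{\{(\mu,s,\chi(\mu))\mid\mu\in\sM_\lambda,\ 0\le s\le h(\mu)\}}.
\]
By the ergodic decomposition, it is the closed convex hull of the points of this form with $\mu$ ergodic.
We write $F_\lambda$ and $E_\lambda$ for $F_{\cD(\lambda)}$ and $E_{\cD(\lambda)}$.
Then $F_\lambda(t)=-P_\lambda(t)/t$, and $E_\lambda(t)$ contains every geometric Gibbs state at~$t$.

\begin{prop}
\label{p:lowering}
Let $\lambda$ be a Misiurewicz parameter, let $\omega$ be in~$\sM_\lambda$, and let $0<\kappa\le\chi(\omega)/2$.
Then there are Misiurewicz parameters $\lambda_n\to\lambda$ such that
\[
\cD(\lambda_n)\to\cD(\lambda)\vee(\omega,0,\kappa).
\]
\end{prop}

\begin{prop}
\label{p:strict}
Let $\lambda$ be a Misiurewicz parameter, and let $p$ be the cycle on which the critical orbit lands.
Then $(\delta_p,0,\chi(p)/2)$ is in~$\cD(\lambda)$.
Moreover $t_+(\lambda)=+\infty$, and $F_\lambda$ is strictly increasing.
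\end{prop}

We first note that a diagram cannot suddenly shrink.

\begin{lemm}
\label{l:lsc}
Let $\lambda$ be tame and let $\eta>0$.
For every tame~$\lambda'$ close enough to~$\lambda$, the diagram $\cD(\lambda)$ is contained in the $\eta$-neighborhood of~$\cD(\lambda')$.
\end{lemm}

\begin{proof}
By (E4) and (R3), $\cD(\lambda)$ is the closed convex hull of the points $(\mu,s,\chi(\mu))$ with $\mu$ supported on a hyperbolic set and $0\le s\le h(\mu)$.
So the convex hull of finitely many of them is $\eta/2$-dense in it.
By (E3), the continuations of these finitely many measures are in~$\sM_{\lambda'}$, have the same entropies, and depend continuously on~$\lambda'$, as do their exponents.
\end{proof}

\subsection{The loss of exponent in a limit}
\label{ss:loss}

\begin{lemm}
\label{l:loss}
Let $\lambda_n\to\lambda$ be tame parameters, and put $f_n\coloneqq f_{\lambda_n}$ and $f\coloneqq f_\lambda$.
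Let $Y_n\subset\Omega_{\lambda_n}$ be compact sets with $f_n(0)\in Y_n$ and $f_n(Y_n)\subset Y_n$.
Suppose that they converge in the Hausdorff distance to a set~$Y$ that does not contain~$0$.
If $\mu_n\in\sM_{\lambda_n}$ converge to~$\mu$, then
\[
\liminf_{n\to+\infty}\chi(\mu_n)\ge\chi(\mu)-\frac12\int_Y\log|Df|\dd\mu.
\]
\end{lemm}

\begin{proof}
The measures $\mu_n$ and~$\mu$ have finite exponents, so they do not charge~$0$.
On $\Omega_{\lambda_n}\setminus\{0\}$, define $\phi_n\coloneqq\frac12\log|Df_n|$ on~$Y_n$, and
\[
\phi_n(z)\coloneqq\log|Df_n(z)|+\frac12\log\frac{\dist(z,Y_n)}{\dist(f_n(z),Y_n)}\in(-\infty,+\infty]
\]
off~$Y_n$.
Define $\phi$ in the same way from $f$ and~$Y$.

There is $C>0$ such that for all~$n$ and all $y,z$ in~$\Omega_{\lambda_n}$,
\[
|f_n(z)-f_n(y)|\le(|Df_n(z)|+C|z-y|)\,|z-y|,
\qquad
|Df_n(z)|\ge|z|/C.
\]
Taking for~$y$ a point of~$Y_n$ closest to~$z$, and using $f_n(y)\in Y_n$, we get
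\begin{equation}
\label{e:near Y}
\phi_n(z)\ge\log|Df_n(z)|-\tfrac12\log\bigl(|Df_n(z)|+C\dist(z,Y_n)\bigr).
\end{equation}
Since $f_n(0)\in Y_n$, we also have $\dist(f_n(z),Y_n)\le C|z|^2$, and hence
\begin{equation}
\label{e:near 0}
\phi_n(z)\ge\tfrac12\log\dist(z,Y_n)-\tfrac32\log C.
\end{equation}
Using \eqref{e:near 0} near~$0$ and \eqref{e:near Y} elsewhere, we see that $\phi_n$ is bounded from below, uniformly for large~$n$.
The same holds for~$\phi$.
Moreover, if $z_n\in\Omega_{\lambda_n}$ converge to $z\ne0$, then $\liminf\phi_n(z_n)\ge\phi(z)$.
For $z$ in~$Y$ this follows from~\eqref{e:near Y}, and for $z$ outside~$Y$ it follows from the uniform convergence of the distance functions.
Fatou's lemma for weakly convergent measures gives
\begin{equation}
\label{e:fatou}
\liminf_{n\to+\infty}\int\phi_n\dd\mu_n\ge\int\phi\dd\mu.
\end{equation}

Since $Y$ is forward invariant, the restrictions of~$\mu$ to~$Y$ and to its complement are invariant.
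On the complement, $u\coloneqq\log\dist(\cdot,Y)$ is finite, and $u\circ f-u=2(\log|Df|-\phi)$ is bounded from above.
A measurable coboundary that is bounded from above has integral zero, by the ergodic theorem.
Therefore
\[
\int\phi\dd\mu=\chi(\mu)-\frac12\int_Y\log|Df|\dd\mu.
\]
The same identity holds for $\phi_n$ and~$\mu_n$.
The restriction of~$\mu_n$ to~$Y_n$ has nonnegative exponent, so $\int\phi_n\dd\mu_n\le\chi(\mu_n)$.
Now apply~\eqref{e:fatou}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:strict}}
\label{ss:strict}
Here and in~\S\ref{ss:halving} we use the following notation for a Misiurewicz parameter~$\lambda$.
Put $f\coloneqq f_\lambda$ and $\Omega\coloneqq\Omega_\lambda$, and let $\PC$ be the forward orbit of~$f(0)$.
Fix~$N$ such that $z_*\coloneqq f^N(0)$ is in~$p$.
Let $\ell$ be twice the period of~$p$, and let $g$ be the local inverse of~$f^\ell$ that fixes~$z_*$.
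It is a contraction of a disk around~$z_*$.
In the real setting $z_*$ is interior to~$\Omega$, and $g$ preserves each side of it.

\step{1}
We begin with a criterion.
Let $(x_{-n})_{n\ge0}$ be a backward orbit in~$\Omega$ with $x_0\notin\PC$.
Let $D\coloneqq B(x_0,r)$ be a small disk such that $B(x_0,2r)$ avoids~$\PC$, and put $D'\coloneqq B(x_0,r/2)$.
Suppose there are constants $M$, $C$, and~$\kappa$, and for infinitely many~$n$ a point $y_n$ in $\Omega\cap D'$, such that
\begin{equation}
\label{e:branching}
y_n\ne x_{-n},\qquad f^M(y_n)=x_{-n+M},\qquad|Df^n(y_n)|\le Ce^{n\kappa}.
\end{equation}
We claim that $P_\lambda(t)>-t\kappa$ for every $t>0$.

Let $\psi_n$ be the inverse branch of~$f^n$ on $B(x_0,2r)$ that sends $x_0$ to~$y_n$.
For large~$n$ it maps $\overline D$ into~$D$.
Keep an infinite set~$S$ of such~$n$, whose elements differ by at least~$M$.
For $n<n'$ in~$S$ we have $f^{n'-n}(y_{n'})=x_{-n}\ne y_n$.
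So the inverse branch $\psi_{n_1}\circ\dots\circ\psi_{n_j}$ determines~$n_j$, and by induction the whole word.

By Koebe's theorem, the numbers $e^{nt\kappa}\inf_D|D\psi_n|^t$ are bounded away from zero.
Choose a finite set $S'\subset S$ over which their sum exceeds~$2$.
The corresponding sum over the words of length~$j$ in~$S'$ exceeds~$2^j$, while the order $n_1+\dots+n_j$ takes at most $j\max S'$ values.
So for large~$j$ there are an integer~$m$ and distinct inverse branches $\psi$ of~$f^m$, each mapping $\overline D$ into~$D$, such that
\[
\sum_\psi a_\psi>e^{-mt\kappa},\qquad\text{where }a_\psi\coloneqq\inf_D|D\psi|^t.
\]
Distinct branches have disjoint images, so these generate a Cantor set, which is contained in~$\Omega$.
In the real setting this is because the branches are real and the real points of~$D$ are in~$\Omega$.
The Bernoulli measure on this set with weights proportional to~$a_\psi$ shows that $mP_\lambda(t)\ge\log\sum_\psi a_\psi$.
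This proves the claim.

\step{2}
We apply the criterion with $\kappa=\chi(p)/2$.
Take $x_0$ in $\Omega\setminus\PC$ close to~$z_*$.
In the real setting, take it on the side of~$z_*$ onto which $f^N$ folds a neighborhood of~$0$.
Let $(x_{-n})$ be the backward orbit that converges to~$p$, so $x_{-i\ell}=g^i(x_0)$.
Since $0$ is a simple critical point of~$f^N$, there are $z_i$ in~$\Omega$ with $f^N(z_i)=g^i(x_0)$ and $|z_i|\asymp e^{-i\ell\chi(p)/2}$.
Thus
\[
|Df^{N+i\ell}(z_i)|\asymp e^{i\ell\chi(p)/2}.
\]
Choose $M'$ with $f^{M'}(\Omega\cap D')=\Omega$, and put $M\coloneqq M'+N$.
For $n=M+i\ell$, choose $y_n$ in $\Omega\cap D'$ with $f^{M'}(y_n)=z_i$.
For large~$n$ the point $x_{-n}$ is close to~$p$, so it is not in~$D'$, and \eqref{e:branching} holds.
Hence $P_\lambda(t)>-t\chi(p)/2$.

The cycle of the fixed point of~$\psi_n$ equidistributes to~$\delta_p$ as $n\to+\infty$, and by Koebe's theorem its exponent is at most $\chi(p)/2+o(1)$.
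Since $\cD(\lambda)$ is closed, convex, and contains $(\delta_p,0,\chi(p))$, it contains $(\delta_p,0,\chi(p)/2)$.

\step{3}
Let $\mu\ne\delta_p$ be an ergodic measure in~$\sM_\lambda$.
We apply the criterion with $\kappa=\chi(\mu)$.
For almost every backward orbit we have $x_0\notin\PC$, and $|Df^i(x_{-i})|\le e^{i\chi(\mu)+1}$ for infinitely many~$i$, by~\cite{Atk76}.
Take two disjoint open subsets of~$D'$ that meet~$\Omega$, and $M$ such that $f^M$ maps the trace on~$\Omega$ of each of them onto~$\Omega$.
For $n=i+M$, one of them does not contain~$x_{-n}$.
Choose in it a point $y_n$ of~$\Omega$ with $f^M(y_n)=x_{-i}$.
Then \eqref{e:branching} holds, so $P_\lambda(t)>-t\chi(\mu)$.

\step{4}
Let $\mu$ be a limit of measures whose exponents tend to~$\chiinf(\lambda)$.
Lemma~\ref{l:loss}, with $\lambda_n=\lambda$ and $Y_n=\PC$, gives
\[
\chi(\mu)-\tfrac12\mu(p)\chi(p)\le\chiinf(\lambda).
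\]
So either $\chi(p)/2\le\chiinf(\lambda)$, or some ergodic measure other than~$\delta_p$ has exponent~$\chiinf(\lambda)$.
By parts~2 and~3, $F_\lambda(t)<\chiinf(\lambda)$ for every $t>0$; that is, $t_+(\lambda)=+\infty$.
In particular, a point $(\mu,s,\chi)$ of~$\cD(\lambda)$ realizing $F_\lambda(t)$ has $s>0$.
For $t'<t$ it gives $F_\lambda(t')\le\chi-s/t'<F_\lambda(t)$.
\qed

\subsection{Proof of Proposition~\ref{p:lowering}}
\label{ss:halving}
We need two lemmas.

\begin{lemm}
\label{l:cycles}
Let $\lambda$ be a Misiurewicz parameter and let $(\mu,s,\chi)$ be in~$\cD(\lambda)$.
Then there are cycles $q_n$ in~$\Omega_\lambda$ such that $\delta_{q_n}\to\mu$ and $\chi(q_n)\to\chi$.
\end{lemm}

\begin{proof}
By (E4), it is enough to approximate a convex combination of $(\delta_q,\chi(q))$ and $(\delta_{q'},\chi(q'))$, for two cycles $q$ and~$q'$ in~$\Omega$.

The points whose orbits land on a given cycle without passing through~$0$ are dense in~$\Omega$.
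For a cycle other than~$p$, take all of its iterated preimages.
For~$p$, take the iterated preimages of the point $z\ne f^2(0)$ with $f(z)=f^3(0)$.
This point is in~$\Omega$, also in the real setting, and it is not in the orbit of~$0$ because $f^3(0)$ is not periodic.

So there are heteroclinic orbits in~$\Omega$ from $q$ to~$q'$, and from $q'$ to~$q$, that avoid~$0$.
Compose the inverse branches along these two orbits with long runs of the inverse branches along $q$ and~$q'$.
The fixed points of the resulting contractions give cycles in~$\Omega$ that stay at a definite distance from~$0$, and that spend any prescribed proportions of time near $q$ and~$q'$.
\end{proof}

\begin{lemm}
\label{l:halving}
Let $\lambda$ be a Misiurewicz parameter and let $q$ be a cycle in~$\Omega_\lambda$.
Then there are Misiurewicz parameters $\lambda_n\to\lambda$ such that $\cD(\lambda_n)$ converges to
\[
\cD'\coloneqq\cD(\lambda)\vee(\delta_q,0,\chi(q)/2).
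\]
\end{lemm}

\begin{proof}
If $q=p$, then $\cD'=\cD(\lambda)$ by Proposition~\ref{p:strict}.
So assume $q\ne p$.

\step{1}
We first choose the parameters.
Denote the continuations of $z_*$, $g$, and~$q$ by $z_*(\lambda')$, $g_{\lambda'}$, and~$q(\lambda')$.
By Lemma~\ref{l:density}, there is a line through~$\lambda$ on which
\[
\xi(\lambda')\coloneqq f_{\lambda'}^N(0)-z_*(\lambda')
\]
does not vanish identically.
Let $w\in\Omega$ be an iterated preimage of~$q$ close to~$z_*$.
In the real setting, $\xi$ has a constant nonzero sign on a short open segment starting at~$\lambda$, and we choose~$w$ so that $w-z_*$ has this sign.
The orbit of~$w$ avoids~$0$, because $q\ne p$, so $w$ has a continuation~$w(\lambda')$.

The functions $g_{\lambda'}^n(w(\lambda'))-z_*(\lambda')$ tend to~$0$ uniformly near~$\lambda$.
By Hurwitz's theorem in the complex setting, and the intermediate value theorem in the real one, there are $\lambda_n\to\lambda$ such that
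\[
f_{\lambda_n}^N(0)=g_{\lambda_n}^n(w(\lambda_n)).
\]
The critical orbit of~$f_{\lambda_n}$ thus lands on~$q(\lambda_n)$.
For large~$n$ the point $f_{\lambda_n}^3(0)$ is not in this cycle, and in the real setting $f_{\lambda_n}$ is not renormalizable, by (R1) and~(R2).
So $\lambda_n$ is Misiurewicz.

The forward orbit~$Y_n$ of $f_{\lambda_n}(0)$ converges in the Hausdorff distance to the union~$Y$ of~$\PC$ and the forward orbits of the points $g^j(w)$, $j\ge0$.
This compact set does not contain~$0$, and each of its points is eventually mapped to $p\cup q$.

\step{2}
By Proposition~\ref{p:strict}, $\cD(\lambda_n)$ contains $(\delta_{q(\lambda_n)},0,\chi(q(\lambda_n))/2)$.
Together with Lemma~\ref{l:lsc} and convexity, this shows that every point of~$\cD'$ is a limit of points of~$\cD(\lambda_n)$.

Conversely, let $(\mu,s,\chi)$ be the limit, along a subsequence, of points $(\mu_n,s_n,\chi(\mu_n))$ with $\mu_n\in\sM_{\lambda_n}$ and $0\le s_n\le h(\mu_n)$.
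Write
\[
\mu=a\delta_p+b\delta_q+(1-a-b)\mu',
\]
where $\mu'\in\sM_\lambda$ does not charge $p\cup q$.
By (E2) and Lemma~\ref{l:loss},
\[
s\le(1-a-b)h(\mu'),\qquad
\chi(\mu)-\tfrac12\bigl(a\chi(p)+b\chi(q)\bigr)\le\chi\le\chi(\mu).
\]
So there are $\theta\in[1/2,1]$ and $s'\in[0,h(\mu')]$ such that
\[
(\mu,s,\chi)=a\,(\delta_p,0,\theta\chi(p))+b\,(\delta_q,0,\theta\chi(q))+(1-a-b)\,(\mu',s',\chi(\mu')).
\]
The three points on the right are in~$\cD'$, the first one by Proposition~\ref{p:strict}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lowering}]
Let $\mathscr{G}$ be the closure of the set of pairs $(\lambda',\cD(\lambda'))$ with $\lambda'$ Misiurewicz.
We claim that
\begin{equation}
\label{e:closure}
(\lambda,\cD)\in\mathscr{G}\text{ and }(\omega,0,\chi)\in\cD
\quad\Longrightarrow\quad
\bigl(\lambda,\cD\vee(\omega,0,\chi/2)\bigr)\in\mathscr{G}.
\end{equation}
Take Misiurewicz parameters with $(\lambda_n,\cD(\lambda_n))\to(\lambda,\cD)$.
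By Lemma~\ref{l:cycles}, there are cycles $q_n$ in~$\Omega_{\lambda_n}$ with $(\delta_{q_n},\chi(q_n))\to(\omega,\chi)$.
By Lemma~\ref{l:halving}, the pairs $\bigl(\lambda_n,\cD(\lambda_n)\vee(\delta_{q_n},0,\chi(q_n)/2)\bigr)$ are in~$\mathscr{G}$, and the claim follows by taking the limit.

Let $j\ge1$ be such that $\chi(\omega)/2<2^j\kappa\le\chi(\omega)$.
Starting from~$\cD(\lambda)$, apply~\eqref{e:closure} with $\chi=\chi(\omega)$.
By convexity, the new diagram contains $(\omega,0,2^j\kappa)$.
Now apply~\eqref{e:closure} with $\chi=2^j\kappa,\,2^{j-1}\kappa,\dots,2\kappa$.
All the points added lie on the segment from $(\omega,0,\chi(\omega))$ to $(\omega,0,\kappa)$, so the final diagram is $\cD(\lambda)\vee(\omega,0,\kappa)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{s:proof}

We apply Proposition~\ref{p:lowering} infinitely many times, each time letting a new measure take over at a lower temperature.
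In~\S\ref{ss:protect} we show that this does not undo the previous steps.
The construction is in~\S\ref{ss:construction}, and the two items of the Main Theorem are deduced in~\S\ref{ss:end}.

\subsection{Protecting a range of temperatures}
\label{ss:protect}

\begin{lemm}
\label{l:protect}
Let $T$ be a compact subset of $(0,\tau)$, let $S\subset\sP$ be compact and convex, and let $\epsilon>0$.
Let $\cD_0$ be a diagram such that for all $t\in T$ and $\mu\in E_{\cD_0}(t)$,
\[
F_{\cD_0}(t)<F_{\cD_0}(\tau)\quad\text{and}\quad\dist(\mu,S)<\epsilon.
\]
Then $\cD_0$ belongs to an open set of diagrams~$\cO$ with the following properties.
\begin{enumerate}
\item[1.]
If $\cD\in\cO$, $\omega\in\sP$, and $\kappa\ge\max\{F_\cD(\tau),0\}$, then $\cD\vee(\omega,0,\kappa)\in\cO$.
\item[2.]
If $\cD\in\overline\cO$, $t\in T$, and $\mu\in E_\cD(t)$, then $F_\cD(t)<F_\cD(\tau)$ and $\dist(\mu,S)\le\epsilon$.
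\end{enumerate}
\end{lemm}

\begin{proof}
For $\theta>0$, let $\cO$ be the open set of those~$\cD$ such that for every~$t$ in~$T$,
\begin{equation}
\label{e:protect}
F_\cD(t)+\theta<F_\cD(\tau),\qquad
\min_{(\mu,s,\chi)\in\cD}\Bigl(\chi-\frac st-\theta\dist(\mu,S)\Bigr)>F_\cD(t)-\theta\epsilon.
\end{equation}
For small~$\theta$ the diagram $\cD_0$ satisfies the first inequality.
If it violated the second for a sequence $\theta\to0$, the offending points would satisfy $\dist(\mu,S)\ge\epsilon$.
They would accumulate on a point realizing $F_{\cD_0}(t)$ for some $t\in T$, contrary to the hypothesis.
So fix~$\theta$ with $\cD_0\in\cO$.

Adjoining $(\omega,0,\kappa)$ as in item~1 does not change the free energy on $(0,\tau]$.
It does not change the minimum in~\eqref{e:protect} either.
Indeed, the function being minimized is concave, and its value at the new point is at least $F_\cD(\tau)-\theta>F_\cD(t)$.
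This proves item~1.
On~$\overline\cO$ the non-strict versions of~\eqref{e:protect} hold, and they imply item~2.
\end{proof}

\subsection{The construction}
\label{ss:construction}

\begin{prop}
\label{p:construction}
Let $W$ be a neighborhood of~$\lambda_0$ and let $\kappa>0$.
Let $d<\sigma_1<\sigma_2<\cdots$ converge to $t_*\le+\infty$, and let $(\epsilon_k)$ be positive numbers.
One can construct inductively Misiurewicz parameters $\lambda_k\in W$ and numbers $\kappa_k\in(0,\kappa)$, for $k\ge1$, leaving the following choices free.
Once $\lambda_k$ and~$\kappa_k$ are known, choose any neighborhood~$W_k$ of~$\lambda_k$ and any $\omega_k\in\sM_{\lambda_k}$ with $\chi(\omega_k)\ge2\kappa_k$.
Whatever these choices, $(\lambda_k)$ converges to a tame parameter $\lambda\in W\cap\bigcap_kW_k$, and:
\begin{enumerate}
\item[1.]
$\cD(\lambda_k)\to\cD(\lambda)$, $\kappa_k\to\chiinf(\lambda)<\kappa$, and $t_+(\lambda)=t_*$;
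\item[2.]
for every~$k$ we have $\dist(\rho_{\sigma_k}(\lambda),\omega_k)\le\epsilon_k$, and for every $t\in[\sigma_k,\sigma_{k+1}]$ the distance from $\rho_t(\lambda)$ to the segment $[\omega_k,\omega_{k+1}]$ is at most~$\epsilon_k$.
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}
By Lemma~\ref{l:density}, there is a Misiurewicz parameter~$\lambda_1$ in the interior of~$W$.
By (E1) we have $F_{\lambda_1}(\sigma_1)\ge(1-d/\sigma_1)\chiinf(\lambda_1)>0$.
Since there is a measure of positive entropy, $F_{\lambda_1}(t)\to-\infty$ as $t\to0$.
So we can choose $\tau_1\in(0,\sigma_1)$ with $0<F_{\lambda_1}(\tau_1)<\kappa/2$.
For $k\ge1$ fix $\tau_{k+1}\in(\sigma_k,\sigma_{k+1})$.
We will always put
\[
\kappa_k\coloneqq F_{\lambda_k}(\tau_k).
\]
Along with the parameters we construct nested closed balls~$B_k$, with $B_0\coloneqq W$, and open sets of diagrams~$\cO_k$.

Suppose that $\lambda_k$ has been chosen in the interior of~$B_{k-1}$, and that $W_k$ and~$\omega_k$ are given.
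Let $B_k\subset B_{k-1}\cap W_k$ be a closed ball centered at~$\lambda_k$, of radius at most~$2^{-k}$, so small that for every $\lambda'\in B_k$:
\begin{itemize}
\item
all the cycles of~$f_{\lambda'}$ of period at most~$k$ are repelling;
\item
if $\lambda'$ is tame, then $\cD(\lambda_k)$ is in the $1/k$-neighborhood of~$\cD(\lambda')$;
\item
in the real setting, $f_{\lambda'}^3(0)\ne f_{\lambda'}^2(0)$, and $f_{\lambda'}$ is not renormalizable of period at most~$k$.
\end{itemize}
This is possible by Lemma~\ref{l:lsc} and~(R1).

Put $\cD_k\coloneqq\cD(\lambda_k)\vee(\omega_k,0,\kappa_k)$.
Then $F_{\cD_k}=\min\{F_{\lambda_k},\kappa_k\}$, and for every~$t$ the set $E_{\cD_k}(t)$ is contained in the convex hull of $E_{\lambda_k}(t)\cup\{\omega_k\}$.
Since $F_{\lambda_k}$ is strictly increasing (Proposition~\ref{p:strict}), $E_{\cD_k}(t)=\{\omega_k\}$ for $t>\tau_k$.
Consider the following open conditions on a diagram~$\cD$.
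\begin{enumerate}
\item[(a)]
Both $F_\cD(\tau_{k+1})$ and the minimum of the third coordinate on~$\cD$ differ from~$\kappa_k$ by less than $2^{-k-2}\kappa_1$.
\item[(b)]
For $t\in[\sigma_k,\sigma_{k+1}]$, each element of~$E_\cD(t)$ is at distance less than~$\epsilon_k$ from~$\omega_k$.
\item[(c)]
If $k\ge2$ and $t\in[\sigma_{k-1},\sigma_k]$, each element of~$E_\cD(t)$ is at distance less than~$\epsilon_{k-1}$ from $[\omega_{k-1},\omega_k]$.
\item[(d)]
$\cD\in\cO_j$ for every $j<k$.
\end{enumerate}
The diagram $\cD_k$ satisfies (a) and~(b) by the description above.
It satisfies~(c) by condition~(b) of the previous step.
It satisfies~(d) by item~1 of Lemma~\ref{l:protect}, because $\cD(\lambda_k)\in\cO_j$, the set~$\cO_j$ is defined with $\tau=\tau_{j+1}$, and $\kappa_k\ge F_{\lambda_k}(\tau_{j+1})$.
By Proposition~\ref{p:lowering}, there is a Misiurewicz parameter $\lambda_{k+1}$ in the interior of~$B_k$ whose diagram satisfies (a)--(d).
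By~(a), all the numbers $\kappa_k$ lie in $(3\kappa_1/4,5\kappa_1/4)$.

Finally, apply Lemma~\ref{l:protect} with $\cD_0=\cD(\lambda_{k+1})$ and $\tau=\tau_{k+1}$, taking for $(T,S,\epsilon)$ the triple
\[
(\{\sigma_k\},\{\omega_k\},\epsilon_k)\quad\text{and, if $k\ge2$, also}\quad([\sigma_{k-1},\sigma_k],[\omega_{k-1},\omega_k],\epsilon_{k-1}).
\]
Its hypotheses hold by (b), (c), and Proposition~\ref{p:strict}.
Let $\cO_k$ be the intersection of the resulting open sets.
This completes the inductive step.

\step{2}
Let $\lambda$ be the point of $\bigcap_kB_k$.
By~(a), the sequences $(\kappa_k)$ and $(\chiinf(\lambda_k))$ converge to a common limit $\kappa_\infty\in(0,\kappa)$.
The set $K(f_\lambda)$ is connected, since this is a closed condition.
By the choice of the balls, all the cycles of~$f_\lambda$ are repelling.
In the real setting $f_\lambda$ is essentially topologically exact and $f_\lambda^3(0)\ne f_\lambda^2(0)$.
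Each cycle in~$\Omega_\lambda$ continues to a cycle in~$\Omega_{\lambda_k}$ for large~$k$, so its exponent is at least~$\kappa_\infty$.
By Lemma~\ref{l:periodic exponents}, $\lambda$ is tame.

The choice of~$B_k$ shows that $\cD(\lambda_k)$ is in the $1/k$-neighborhood of~$\cD(\lambda)$.
Lemma~\ref{l:lsc} at~$\lambda$ gives the opposite approximation.
So $\cD(\lambda_k)\to\cD(\lambda)$.
It follows that $\chiinf(\lambda)=\kappa_\infty$ and, by~(d), that $\cD(\lambda)\in\overline{\cO_k}$ for every~$k$.

By item~2 of Lemma~\ref{l:protect},
\[
F_\lambda(\sigma_k)<F_\lambda(\tau_{k+1})\le\chiinf(\lambda)
\]
for every~$k$, so $t_+(\lambda)\ge t_*$.
If $t_*$ is finite, then $F_\lambda(t_*)=\lim F_{\lambda_k}(t_*)\ge\lim\kappa_k=\chiinf(\lambda)$, so $t_+(\lambda)=t_*$.
This proves item~1.
Item~2 follows from item~2 of Lemma~\ref{l:protect}, since $\rho_t(\lambda)\in E_\lambda(t)$.
\end{proof}

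\begin{rema}
\label{r:cantor}
The parameter $\lambda_{k+1}$ depends only on the first~$k$ choices, and it is within~$2^{-k-1}$ of~$\lambda$.
Fix two cycles $q^+$ and~$q^-$ that are hyperbolic sets of~$f_{\lambda_0}$.
Given $\varsigma\in\{+,-\}^{\mathbb{N}}$, take for $\omega_k$ the continuation of $\delta_{q^{\varsigma(k)}}$.
We obtain a family of parameters that depends continuously on~$\varsigma$, and whose Gibbs states follow the signs of~$\varsigma$, as in the Main Theorem of~\cite{CR17}.
\end{rema}

\subsection{End of the proof}
\label{ss:end}
\ 

\step{1}
Let $W$ be a small closed ball around~$\lambda_0$ on which the continuation of~$H$ is defined.
By (E3), there is $\kappa>0$ such that $\chi(\nu^{\lambda'})\ge2\kappa$ for all $\lambda'\in W$ and all invariant probability measures~$\nu$ on~$H$.
Since $\nu_t^{\lambda'}$ is continuous in $(t,\lambda')$, there are $t_0=\sigma_1<\sigma_2<\cdots$ converging to~$t_*$ such that
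\[
\dist(\nu_t^{\lambda'},\nu_{t'}^{\lambda'})<\varepsilon(t)/3
\quad\text{for all }\lambda'\in W\text{ and }t,t'\in[\sigma_k,\sigma_{k+1}].
\]
Put $\epsilon_k\coloneqq\frac13\min_{[\sigma_1,\sigma_{k+1}]}\varepsilon$.
In Proposition~\ref{p:construction} choose $\omega_k\coloneqq\nu_{\sigma_k}^{\lambda_k}$, and choose $W_k$ so that $\dist(\omega_k,\nu_{\sigma_k}^{\lambda'})<\epsilon_k$ for all $\lambda'\in W_k$.
Let $\lambda$ be the resulting parameter, and let $t$ be in $[\sigma_k,\sigma_{k+1}]$.
Both $\omega_k$ and~$\omega_{k+1}$ are at distance less than $2\varepsilon(t)/3$ from~$\nu_t^\lambda$, and hence so is every point of the segment joining them.
Thus $\dist(\rho_t(\lambda),\nu_t^\lambda)<\varepsilon(t)$.
This proves item~1 of the Main Theorem.

\step{2}
Fix a cycle~$q$ that is a hyperbolic set of~$f_{\lambda_0}$.
Take $W$ small, and reduce~$\kappa$ so that the continuation of~$q$ has exponent larger than~$2\kappa$ throughout~$W$.
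Let $(\sigma_k)$ be an increasing subsequence of~$(\beta_\ell)$ with $\sigma_1>d$, and put $\epsilon_k\coloneqq1/k$.
Let $(\zeta_k)$ be a sequence in~$\sP$ that accumulates at every point of~$\sP$.
The set
\[
A_k\coloneqq\{\mu\in\sM_{\lambda_k}\mid\chi(\mu)\ge2\kappa_k\}
\]
is nonempty, and it is compact by~(E2).
In Proposition~\ref{p:construction} choose for~$\omega_k$ a point of~$A_k$ closest to~$\zeta_k$.
Let $\lambda$ be the resulting parameter, and put
\[
A\coloneqq\{\mu\in\sM_\lambda\mid\chi(\mu)\ge2\chiinf(\lambda)\}.
\]

By (E2), every accumulation point of~$(\omega_k)$ is in the compact convex set~$A$.
By item~2 of Proposition~\ref{p:construction}, so is every accumulation point of~$\rho_t(\lambda)$ as $t\nearrow t_*$.

Conversely, let $\mu\in\sM_\lambda$ satisfy $\chi(\mu)>2\chiinf(\lambda)$.
Since $\cD(\lambda_k)\to\cD(\lambda)$ and $\kappa_k\to\chiinf(\lambda)$, we have $\dist(\mu,A_k)\to0$.
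Along a subsequence with $\zeta_k\to\mu$ we therefore have $\omega_k\to\mu$, and hence $\rho_{\sigma_k}(\lambda)\to\mu$.
Such measures~$\mu$ are dense in~$A$, as we see by taking convex combinations with the continuation of~$\delta_q$.
So every point of~$A$ is an accumulation point of $(\rho_{\beta_\ell}(\lambda))_\ell$.
This proves item~2 of the Main Theorem.
\qed

\appendix
\section{A restriction on ground states}
\label{s:obstruction}

By (E1), a Gibbs state at~$t$ has exponent at most $\chiinf+(\log2)/t$.
So the following result applies to ground states.
It shows that the set in item~2 of the Main Theorem is the largest possible set of ground states of a complex quadratic polynomial, apart from the contribution of measures of minimal exponent.

\begin{prop}
\label{p:obstruction}
Let $f(z)=z^2+c$ act on its Julia set~$J$, and suppose that the infimum~$\kappa$ of its Lyapunov exponents is positive.
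Let $\mu$ be a limit of ergodic measures~$\mu_n$ with $\chi(\mu_n)\to\kappa$.
Then $\mu$ is the sum of two invariant measures $\mu'$ and~$\mu''$, one of which may vanish, whose masses $|\mu'|$ and~$|\mu''|$ satisfy
\[
\int\log|Df|\dd\mu'=\kappa|\mu'|,\qquad\int\log|Df|\dd\mu''\ge2\kappa|\mu''|.
\]
In particular, if $\mu$ is ergodic, then $\chi(\mu)\notin(\kappa,2\kappa)$.
\end{prop}

\begin{proof}
We may assume $0\in J$, since otherwise the exponent is continuous.
Fix $\eta\in(0,\kappa)$, and put $\kappa'\coloneqq\kappa-\eta$ and $G\coloneqq\log(|Df|+\eta)$.
Below, $C$ denotes constants that depend only on $f$ and~$\eta$.
By~\cite[Main Theorem]{PRS03}, the optimal rate of exponential shrinking of pull-backs is~$\kappa$.
So there is $r\in(0,\eta/4)$ such that every pull-back by~$f^m$ of a disk of radius~$r$ centered in~$J$ has diameter at most $Ce^{-\kappa'm}$.

For $z\in J$, let $m(z)$ be the supremum of those $m\ge0$ for which there is a connected set containing $0$ and~$z$ whose images by $f^0,\dots,f^m$ all have diameter less than~$r$.
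Put $m(z)\coloneqq-1$ if there is none.
Then $|z|\le Ce^{-\kappa'm(z)}$.

\step{1}
We first show that
\begin{equation}
\label{e:double}
\sum_{j=0}^{k-1}G(f^j(z))\ge2\kappa'k-C\qquad\text{for }1\le k\le m(z).
\end{equation}
The function~$G$ is continuous and has positive integral for every invariant measure on~$J$.
So its Birkhoff sums on~$J$ are bounded from below by a constant $-C_0\le0$.
Put $S_j\coloneqq\sum_{i=1}^{j-1}G(f^i(z))$ and $\delta\coloneqq re^{-S_k-C_0}$, so that $\delta e^{S_j}\le r$ for $1\le j\le k$.
On $B(f^j(0),r)\subset B(f^j(z),2r)$ we have $|Df|\le e^{G(f^j(z))}$.
By induction, $f^{j-1}(B(c,\delta))\subset B(f^j(0),\delta e^{S_j})$ for $1\le j\le k$.
So $B(0,\sqrt\delta)$ is contained in a pull-back by~$f^k$ of $B(f^k(0),r)$.
Thus $\sqrt\delta\le Ce^{-\kappa'k}$, which gives~\eqref{e:double}.

\step{2}
Fix $L\ge1$ and~$n$, and let $(z_i)_{i\ge0}$ be a typical orbit for~$\mu_n$.
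Call a time~$j$ \emph{bound} if $j+L\le i+m(z_i)$ for some $i\le j$, and \emph{free} otherwise.
Call $i$ \emph{deep} if $m(z_i)\ge L$.
The frequency of deep times is at most
\[
a\coloneqq\mu_n\bigl(\overline{B(0,Ce^{-\kappa'L})}\bigr).
\]
Each maximal run of bound times starts at a deep time.
Cutting it at the deep times where $i+m(z_i)$ sets a new record, we split it into intervals $[i,i+k)$ with $i$ deep and $k\le m(z_i)$.

Choose $r'>0$ such that all the pull-backs of the disks of radius~$r'$ centered in~$J$ have diameter less than~$r$.
Then choose $\delta_L\in[e^{-CL},r]$ such that $f^L(B(z,\delta_L))\subset B(f^L(z),r')$ for every $z\in J$.
Let $j$ be free and let $i\le j$.
The pull-back of $B(z_j,\delta_L)$ by~$f^{j-i}$ containing~$z_i$ does not contain~$0$, for otherwise $m(z_i)\ge j+L-i$.
So $|z_j|\ge\delta_L$, these pull-backs are univalent, and Schwarz's lemma gives
\begin{equation}
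\label{e:free}
\log|Df^{j-i}(z_i)|\ge\kappa'(j-i)-CL.
\end{equation}

Split the empirical measure of the orbit on the times $[0,T)$ into its free and bound parts.
Let $T\to+\infty$, along free times if there are infinitely many, and pass to a convergent subsequence.
We obtain $\mu_n=\mu'+\mu''$, with $\mu'$ supported outside $B(0,\delta_L)$, and
\begin{gather*}
\|f_*\mu'-\mu'\|\le2a,\qquad
\int G\dd\mu''\ge2\kappa'|\mu''|-Ca,\\
\int\log|Df|\dd\mu'+\kappa'|\mu''|\le\chi(\mu_n)+CLa.
\end{gather*}
The first inequality counts the runs, and the second follows from~\eqref{e:double}.
The third follows from~\eqref{e:free}, applied to each run of bound times.
If there are finitely many free times, then $\mu'=0$ and the third inequality is immediate.

\step{3}
Let $n\to+\infty$ along a subsequence.
The same inequalities hold for a decomposition of~$\mu$, with $\kappa$ in place of~$\chi(\mu_n)$ and $\mu$ in place of~$\mu_n$ in the definition of~$a$.
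Since $\log|z|$ is $\mu$-integrable, $La\to0$ as $L\to+\infty$.
The measures involved are now all bounded by~$\mu$.
For such measures, weak* convergence implies the convergence of the integral of every $\mu$-integrable function.
Let $L\to+\infty$ and then $\eta\to0$ along subsequences, noting that $G\to\log|Df|$ in~$L^1(\mu)$.
We get a decomposition $\mu=\mu'+\mu''$ into invariant measures, with
\[
\int\log|Df|\dd\mu''\ge2\kappa|\mu''|,\qquad
\int\log|Df|\dd\mu'\le\kappa-\kappa|\mu''|=\kappa|\mu'|.
\]
The last inequality is an equality, by the definition of~$\kappa$.
\end{proof}

\end{document}
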